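\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathfrak c}

\title{Many clones above the unary clone: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\cc$ for the cardinality of the continuum. Goldstern, S\'agi and
Shelah proved that $2^{\cc}$ clones on $\NN$ contain all unary operations,
and that for each $d$ one can find this many with a common $d$-ary fragment.

We give a short proof of their general theorem. It separates clones by
counting the finite tables that occur in an operation, and needs neither
random hypergraphs nor a diagonalization against terms.
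\end{abstract}

\maketitle

\section{Introduction}

Our base set is $\NN=\{0,1,2,\dots\}$, and an \emph{operation} is a map
$\NN^r\to\NN$ with $r\ge1$. A set of operations is a \emph{clone} if the
projections belong to it and composition does not lead out of it. The
$d$-ary members of a clone $C$ form its \emph{$d$-ary fragment} $C^{(d)}$.
For background we refer to the survey \cite{survey}.

Gavrilov \cite{Gav} showed that just two maximal clones on $\NN$ contain all
unary operations. In contrast, Goldstern, S\'agi and Shelah \cite{GSS} showed
that the total number of clones containing all unary operations is $2^{\cc}$,
where $\cc=2^{\aleph_0}$. There cannot be more, as there are only $\cc$
operations. The purpose of this note is to give a simpler proof of their
result and of its extension to higher arities.

\subsection{Main results}

\begin{Theorem}[\cite{GSS}]\label{thm.unary}
There are $2^{\cc}$ pairwise incomparable clones on $\NN$, each of which
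contains every unary operation.
\end{Theorem}

The general statement involves a growth condition, also from \cite{GSS}.

\begin{Definition}
An $r$-ary operation $f$ is \emph{$\alpha$-modest} if $|f[Y^r]|\le\alpha|Y|$
for every finite $Y\subseteq\NN$, and \emph{modest} if this holds for some
real $\alpha$. A clone is \emph{modest} if each of its members is.
\end{Definition}

Projections, unary operations and operations with finite range are modest.
If $f$ is $\alpha$-modest and $g_1,\dots,g_r$ are $\beta$-modest, then
$f(g_1,\dots,g_r)$ is $\alpha r\beta$-modest. So the modest operations form a
clone $\mathscr M$.

\begin{Theorem}[\cite{GSS}]\label{thm.main}
Suppose that $d\ge1$ and that the modest clone $C$ contains every $d$-ary
operation with range $\{0,1\}$. Then there are $2^{\cc}$ pairwise
incomparable clones $D$ with $D^{(d)}=C^{(d)}$.
\end{Theorem}

Theorem~\ref{thm.unary} is the case $d=1$, $C=\mathscr M$.

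The proof of Theorem~\ref{thm.main} in \cite{GSS} produces locally sparse
hypergraphs by a probabilistic argument. It enumerates all formal terms, and
finds on the $\ell$-th hypergraph a function which is not represented by any
of the first $\ell$ terms, under any admissible interpretation of their
symbols. These functions are then glued together along subsets of $\NN$.

We keep the gluing of locally sparse blocks of rapidly growing size, and the
observation that modesty confines a computation to a set so small that the
$d$-ary operations on it can be counted. Two things are different.
First, we count the finite tables that occur in a single operation, and show
that this number obeys a product inequality under composition. We can then put
\emph{all} candidate functions side by side, instead of searching for one that
defeats a list of terms. Thus terms play no part in the construction, and the
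verification looks at one fixed term. Second, an ordinary graph without short
cycles, chosen greedily and padded with $d-1$ free coordinates, takes the
place of the random hypergraph.

These tools have precedents in combinatorics. The number of tables is a
labelled variant of the profile of a relational structure \cite{Pouzet}, and
an analogue of the speed of a hereditary class of graphs. Oscillating speeds
were studied by Balogh, Bollob\'as and Weinreich \cite{BBW}, and a product
inequality for the speed of Boolean combinations of graphs appears in
\cite[Section~3.1]{ABSZ}. The greedy argument is classical, in the manner of
Erd\H os and Sachs \cite{ES}. Everything we use is proved below.

Fix $d\ge1$. We write $\langle F\rangle$ for the clone generated by $F$, that
is, the set of operations represented by terms over $F$. We put
$[n]=\{0,\dots,n-1\}$, and take logarithms to base~$2$. As in \cite{GSS}, the
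theorem reduces to finding $\cc$ independent operations.

\begin{Lemma}\label{lem.basic}
Let $C$ be a clone containing every $d$-ary operation with range $\{0,1\}$.
Suppose that $F$ is a set of $\cc$ operations with values in $\{0,1\}$, and
that $s\notin\langle C^{(d)}\cup(F\setminus\{s\})\rangle$ for all $s\in F$.
Then there are $2^{\cc}$ pairwise incomparable clones with $d$-ary fragment
$C^{(d)}$.
\end{Lemma}

\begin{proof}
For $J\subseteq F$ let $D_J=\langle C^{(d)}\cup J\rangle$. The $d$-ary
constants $0$ and $1$ are compositions of $d$-ary operations with range
$\{0,1\}$, so $C^{(d)}$ contains all maps $\NN^d\to\{0,1\}$. Hence applying a
generator of $D_J$ to members of $C^{(d)}$ gives a member of $C^{(d)}$, and
$D_J^{(d)}=C^{(d)}$ by induction on terms.

By assumption $D_J\cap F=J$. Split $F$ into $\cc$ pairs. The $2^{\cc}$ sets
$J$ which contain exactly one member of each pair give pairwise incomparable
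clones $D_J$.
\end{proof}

\section{Tables and modest operations}

\begin{Definition}
A \emph{window} of length $n\ge2$ is a sequence $a=(a_0,\dots,a_{n-1})$ of
distinct natural numbers with $a_0=0$ and $a_1=1$. The \emph{table} of an
$r$-ary operation $f$ in $a$ is the partial operation $f^a$ on $[n]$ given by
\[
 f^a(i_1,\dots,i_r)=j \iff f(a_{i_1},\dots,a_{i_r})=a_j .
\]
Let $p_f(n)$ be the number of distinct tables $f^a$, as $a$ ranges over all
windows of length $n$.
\end{Definition}

There are $(n+1)^{n^d}$ partial $d$-ary operations on $[n]$, so
\begin{equation}\label{eq.dary}
 \log p_f(n)\le 2n^d\log n\qquad\text{for every $d$-ary operation $f$.}
\end{equation}

Here is the plan. The next lemma says that modest operations with few tables
cannot generate an operation with many tables. In Section~\ref{sec.graphs} we
define, for each $A\subseteq\NN$, a $(d+1)$-ary operation $s_A$. At the
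$\ell$-th of a fixed sequence of scales, $s_A$ satisfies a bound like
\eqref{eq.dary} if $\ell\notin A$, and has far more tables if $\ell\in A$.
Almost disjoint sets will therefore give independent operations.

\begin{Lemma}\label{lem.product}
If $f_1,\dots,f_t$ are modest and $s\in\langle f_1,\dots,f_t\rangle$, then
there is an integer $c\ge1$ such that
\[
 p_s(n)\le p_{f_1}(cn)\cdots p_{f_t}(cn)\qquad\text{for all }n\ge2.
\]
\end{Lemma}

\begin{proof}
Fix a term $\tau$ over $f_1,\dots,f_t$ representing $s$. Each of its finitely
many subterms, including $\tau$ itself, represents a modest operation. So
there is a $c$ such that every window $a$ of length $n$ is an initial segment
of a window $b$ of length $cn$ which contains all values taken by subterms of
$\tau$ at arguments from $a$. (Pad $b$ with unused numbers if necessary.)

At such arguments the evaluation of $\tau$ never leaves $b$. Hence we obtain
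$s^a$ by evaluating $\tau$ in the tables $f_1^b,\dots,f_t^b$ at arguments from
$[n]$, and discarding the final results that lie outside $[n]$. In particular
the tuple $(f_1^b,\dots,f_t^b)$ determines $s^a$, which gives the inequality.
\end{proof}

\section{Sparse graphs and independent operations}\label{sec.graphs}

We regard a graph on $V$ as a symmetric irreflexive relation $E\subseteq V^2$.
Thus $|E|$ is the sum of the degrees, and a forest on $m$ vertices has
$|E|<2m$.

\begin{Lemma}\label{lem.graph}
Let $k\ge2$ and $n=2^{k^2}$. There is a graph $E$ on $n$ vertices which has no
cycle of length at most $k$ and satisfies $|E|\ge2^{k-1}n$.
\end{Lemma}

\begin{proof}
Put $q=2^k$, so that $n=q^k$. Among the graphs on $n$ given vertices with all
degrees at most $q$ and no cycle of length at most $k$, let $E$ be maximal.
Suppose that some vertex $v$ has degree less than $q$. Every vertex $w$ of
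degree less than $q$ is within distance $k-1$ of $v$, since otherwise we could
add the edge $vw$. So the number of such $w$ is at most
\[
 1+(q-1)+\dots+(q-1)^{k-1}\le q^{k-1}\le n/2 .
\]
In any case, then, at least half of the vertices have degree $q$.
\end{proof}

\begin{Definition}\label{def.s}
We define numbers $2=N_0<N_1<\cdots$, and on each interval
$[N_\ell,N_{\ell+1})$ a graph $G_\ell$ and a $(d+1)$-ary relation $R_\ell$.
Given $N_\ell$, put
\[
 k_\ell=N_\ell^2,\qquad n_\ell=2^{k_\ell^2},
\]
and let $(V,E)$ be the graph given by Lemma~\ref{lem.graph} for $k=k_\ell$.
For \emph{every} subset $S\subseteq E\times V^{d-1}$ take one copy of the
structure $(V,E,S)$. Place these copies disjointly so that they fill an
interval $[N_\ell,N_{\ell+1})$. Let $G_\ell$ be the union of the copies of
$E$, and $R_\ell$ the union of the copies of the sets~$S$.

For $A\subseteq\NN$, let $s_A:\NN^{d+1}\to\{0,1\}$ be the characteristic
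function of $\bigcup_{\ell\in A}R_\ell$.
\end{Definition}

Since $N_{\ell+1}>n_\ell$, we have $k_\ell<n_\ell<n_\ell^2<k_{\ell+1}$.

\begin{Lemma}\label{lem.scales}
Let $A\subseteq\NN$ and $\ell\in\NN$.
\begin{enumerate}
\item[(a)] If $\ell\in A$, then
 $\log p_{s_A}(n_\ell+2)\ge2^{k_\ell-1}n_\ell^d$.
\item[(b)] If $\ell\notin A$ and $k_\ell\le m\le k_{\ell+1}$, then
 $\log p_{s_A}(m)\le3(d+2)\,m^d\log m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $(V,E)$ be the graph used at stage $\ell$, and fix an ordering of $V$.
For $S\subseteq E\times V^{d-1}$, consider the window that lists $0$, $1$, and
then the copy of $V$ belonging to $S$, in this order. From the table of $s_A$
in this window we can read off $S$. Hence
$\log p_{s_A}(n_\ell+2)\ge|E\times V^{d-1}|\ge2^{k_\ell-1}n_\ell^d$.

(b) Let $W$ be the set of entries of a window of length $m$. If
$s_A(x_0,\dots,x_d)=1$, then $(x_0,x_1)\in G_j$ for some $j\ne\ell$. The graph
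$\bigcup_{j<\ell}G_j$ consists of at most $N_\ell^2=k_\ell\le m$ pairs. The
graph $\bigcup_{j>\ell}G_j$ has no cycle of length at most $m$, so it induces
a forest on $W$, and has fewer than $2m$ pairs in $W^2$. Therefore $s_A$ takes
the value $1$ at no more than $3m\cdot m^{d-1}$ points of $W^{d+1}$.

So each table of $s_A$ in a window of length $m$ is the characteristic
function of a subset of $[m]^{d+1}$ with at most $3m^d$ elements. There are at
most $(m^{d+1}+1)^{3m^d}\le m^{3(d+2)m^d}$ such subsets.
\end{proof}

\begin{Corollary}\label{cor.indep}
If $A,B_1,\dots,B_u\subseteq\NN$ and $A\setminus(B_1\cup\dots\cup B_u)$ is
infinite, then
$s_A\notin\langle\mathscr M^{(d)}\cup\{s_{B_1},\dots,s_{B_u}\}\rangle$.
\end{Corollary}

\begin{proof}
Otherwise $s_A\in\langle f_1,\dots,f_t\rangle$, where each $f_i$ lies in
$\mathscr M^{(d)}$ or is one of the $s_{B_j}$. All the $f_i$ are modest, so
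Lemma~\ref{lem.product} provides a constant $c$. Let
$\ell\in A\setminus(B_1\cup\dots\cup B_u)$ be so large that $n_\ell\ge2c$, and
put $m=c(n_\ell+2)$. Then
\[
 k_\ell\le m\le2cn_\ell\le n_\ell^2\le k_{\ell+1},
\]
and in particular $\log m\le2k_\ell^2$. Lemma~\ref{lem.scales}(a) applies to
$s_A$, while either \eqref{eq.dary} or Lemma~\ref{lem.scales}(b) applies to
each $f_i$. Hence
\[
 2^{k_\ell-1}n_\ell^d
 \le\log p_{s_A}(n_\ell+2)
 \le\sum_{i=1}^t\log p_{f_i}(m)
 \le 3t(d+2)\,(2cn_\ell)^d\cdot2k_\ell^2 .
\]
Dividing by $n_\ell^d$, we find that $2^{k_\ell}/k_\ell^2$ is bounded on an
infinite set of indices~$\ell$. This is impossible, as $k_\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take a family $\mathscr A$ of $\cc$ infinite subsets of $\NN$, any two of
which have finite intersection. (For the standard example, number the nodes of
the infinite binary tree and take its branches.) No member of $\mathscr A$ is
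covered, up to a finite set, by finitely many others. A term involves only
finitely many operations, and $C^{(d)}\subseteq\mathscr M^{(d)}$. So by
Corollary~\ref{cor.indep} the operations $s_A$, $A\in\mathscr A$, are
distinct, and none of them is generated by the others together with $C^{(d)}$.
Now apply Lemma~\ref{lem.basic}.
\end{proof}

Taking $C=\mathscr M$, we also recover the fact from \cite{GSS} that one clone
works for all arities at once.

\begin{Corollary}
For every $d\ge1$ there are $2^{\cc}$ pairwise incomparable clones with
$d$-ary fragment $\mathscr M^{(d)}$. All of them contain every unary
operation.\qed
\end{Corollary}

\end{document}
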